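\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{statement}{Statement ($\star$)}
\theoremstyle{definition}
\newtheorem{algo}{Algorithm}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\sk}{\mathrm{sk}}
\newcommand{\E}{\mathbb{E}}

\title{Streaming Connectivity in the Massively Parallel\\ Computation Model without Dynamic Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Czumaj, Mishra, and Mukherjee state that the components and a spanning forest of an evolving graph can be maintained on an MPC with local memory $O(n^\phi)$ and total memory $\tO(n)$, in constantly many rounds per batch of $\tO(n^\phi)$ updates. We give a much shorter argument that uses no dynamic trees. A spanning forest is recomputed in the background, and after each batch the outdated forest is repaired from sketches.

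\emph{We do not obtain their statement at full strength}, and we show that its published proof is incomplete. In that proof one machine must learn, at no cost, which subtrees contain the endpoints of each edge it decodes. We prove that no constant number of rounds of lookups can replace this step. If the step is granted, as it is in the adaptive MPC model, our argument gives the statement with all its parameters. In the plain MPC model it gives constantly many rounds with total memory $\tO(n^{1+\varepsilon})$, or $O(\log n/\log\log n)$ rounds with total memory $\tO(n)$.
\end{abstract}

\section{Introduction}

Large networks change continually, and their edges may be too numerous to store even on a cluster. Clusters are commonly described by the \emph{Massively Parallel Computation} (MPC) model \cite{KSV10}, in which small machines communicate in synchronous rounds. An algorithm for an evolving graph in this model should accept large batches of updates and spend few rounds on each. Ideally, its total memory should also be close to the number of vertices. The main theorem of Czumaj, Mishra, and Mukherjee \cite{CMM24} asserts that connectivity admits such an algorithm.

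\begin{statement}
For every constant $0<\phi<1$, the components and a spanning forest of an $n$-vertex graph can be maintained in $O(1)$ rounds per batch of $\tO(n^\phi)$ updates, on an MPC with local memory $O(n^\phi)$ and total memory $\tO(n)$.
\end{statement}

Their explicit bounds are $O(1/\phi)$ rounds, $O(n^\phi/\log^3 n)$ updates per batch, and $O(n\log^3 n)$ total memory. Most of their proof is spent on Euler tours of the forest, which are rerooted, joined, and split, first for one edge and then for a batch. This suggests the following question.

\begin{center}
\fbox{\parbox{5.3in}{\emph{Can connectivity be maintained within these bounds without ever updating a tree data structure?}}}
\end{center}

\subsection{Our contributions}

Dynamic trees turn out to be unnecessary. However, there is a second difficulty, which \cite{CMM24} does not address and which we can remove only at a price.

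Deletions cut the forest into \emph{pieces}. In \cite[Section 6.3]{CMM24}, one machine collects a sketch of each piece and runs the algorithm of Ahn, Guha, and McGregor (AGM) \cite{AGM12} locally. A sketch yields an edge as a pair of vertex names. To merge along that edge, the machine must know the pieces containing these two vertices, and the table of pieces has $n$ entries and does not fit in its memory. Moreover, the edges decoded in each of the logarithmically many iterations depend on the earlier merges.

Such dependent reads are exactly what the \emph{adaptive} MPC model \cite{BDE19} allows within one round. With them, we get a short proof of all the bounds in ($\star$).

\begin{theorem}\label{thm:adaptive}
Statement $(\star)$, including its explicit bounds, holds in the \textbf{adaptive MPC} model. Only one machine reads adaptively, in one round per batch.
\end{theorem}

Without adaptive reads we keep the batch size and the local memory, and trade rounds against total memory.

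\begin{theorem}\label{thm:plain}
Let $0<\phi<1$ and $\varepsilon>0$ be constants. On a \textbf{plain MPC} with local memory $O(n^\phi)$, the components and a spanning forest can be maintained under batches of $\tO(n^\phi)$ updates
\begin{itemize}
\item in $O(1)$ rounds per batch with total memory $\tO(n^{1+\varepsilon})$, or
\item in $O(\log n/\log\log n)$ rounds per batch with total memory $\tO(n)$.
\end{itemize}
\end{theorem}

Both theorems fall short of ($\star$). Our last result shows that a few extra rounds of lookups cannot complete the proof in \cite{CMM24}.

\begin{theorem}[Informal]\label{thm:barrier}
A machine that holds a linear sketch of $n^{o(1)}$ bits for each piece, and makes constantly many rounds of $O(n^\phi)$ lookups in the table of pieces, cannot decide whether two pieces are connected.
\end{theorem}

This is a limitation of the method and does not refute ($\star$). We do not know whether ($\star$) is true.

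\subsection{The model in detail}

Let $s=n^\phi$. Memory is counted in words of $O(\log n)$ bits. Each machine stores $O(s)$ words, and sends and receives $O(s)$ words per round. In the adaptive model a machine may also make $O(s)$ reads of data written in the previous round, each depending on the results of the earlier ones.

The vertex set $V$ is fixed, and the graph is simple and initially edgeless. A batch contains at most $k$ insertions and deletions, and $G_i$ is the graph after batch $i$. As in \cite{CMM24}, the update sequence has polynomial length and is independent of the algorithm's random choices. After each batch the machines must hold a spanning forest, and vertex labels that are equal exactly within components. With high probability (w.h.p., meaning $1-n^{-c}$ for any chosen constant $c$), all outputs must be correct. Round bounds apply to every batch and are not amortized.

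\subsection{Related work}

Dynamic connectivity on an MPC with enough memory for all edges was studied in \cite{ILMP19,DDKPSS20,NO21}. Dhulipala et al.\ \cite{DDKPSS20} already observed that locating the endpoints of decoded edges may cost logarithmically many rounds. Their remedy, which we adopt for Theorem~\ref{thm:plain}, is to sample $n^\varepsilon$ edges from each piece. Lemma~\ref{lem:fast} is a version of their fast contraction lemma. Their analysis uses expander decompositions, spectral sparsifiers, and an extractor of independent samples, while ours is a direct charging argument. For related sampling bounds in simple graphs, see \cite{HKTZZ19,CC26}.

The other algorithmic ingredients are also known. Running AGM on the pieces of a \emph{fixed} spanning tree is the method of the failure oracles and labeling schemes of Duan and Pettie \cite{DP17} and Dory and Parter \cite{DP21}. The latter write the tree positions of the endpoints into each edge name, which requires access to the edges after the tree is known. Cheung et al.\ \cite{CHHLT26} also start AGM from the surviving edges of an outdated forest. Recomputing in the background is global rebuilding \cite{Ove83}. Our use of it, with a period of $\log n$ batches, follows the ``muddling'' strategy of Datta et al.\ \cite{DMSVZ19}.

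\section{Technical overview}

\paragraph{Rebuilding.}
From sketches, a rooted spanning forest with an ancestor test can be computed in $O(\log n)$ rounds. We spread this computation over $\log n$ batches and then start it again. Thus we always have a forest that is only $O(\log n)$ batches old.

\paragraph{Repairing.}
After each batch we take this old forest and detach every recently touched vertex from its parent. A vertex finds its piece by ancestor tests against a short broadcast list. A second set of sketches then reconnects the pieces. Insertions and deletions are treated alike.

\paragraph{Independence.}
A sketch is guaranteed to work only on a set chosen independently of its seed (cf.\ \cite{KKM13}). In \cite{CMM24}, decoded edges enter the forest and so influence the sets queried later. Obliviousness of the updates does not by itself remove this dependence. Here the repaired forest is only output and never used again, so the problem does not arise.

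\paragraph{Organization.}
Section~\ref{sec:prelim} collects standard tools, and Section~\ref{sec:static} recalls the AGM algorithm. Section~\ref{sec:batch} proves Theorems~\ref{thm:adaptive} and~\ref{thm:plain}. Section~\ref{sec:barrier} proves Theorem~\ref{thm:barrier} and is not needed for the algorithms.

\section{Preliminaries}\label{sec:prelim}

In a graph or multigraph, $\partial S$ is the set of edges with exactly one end in $S$. Edges have distinct names in $[N]=\{1,\dots,N\}$, where $N=n^4$. An edge of the input graph is named by its endpoints. A vertex counts as its own ancestor.

\begin{fact}[\cite{GSZ11}]\label{fact:mpc}
On polynomially many records of $O(1)$ words, sorting, prefix sums, and one step of a PRAM each take $O(1/\phi)$ MPC rounds with linear total memory.
\end{fact}

The same bound follows for answering a list of table lookups, for taking the XOR of all values with the same key, and for removing duplicates. It also follows for gathering $O(s)$ words on one machine or broadcasting them, since every receiver can look up every word. We call all these operations \emph{primitives}.

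\begin{fact}[\cite{TV85}]\label{fact:tv}
Given a forest on $n$ vertices and a root in each tree, a PRAM with $O(n)$ processors and memory finds the parent, preorder number, and number of descendants of every vertex in $O(\log n)$ steps.
\end{fact}

The descendants of a vertex have consecutive preorder numbers. So the root, preorder number, and number of descendants form an \emph{ancestry label} of $O(1)$ words: the labels of $u$ and $v$ determine whether $u$ is an ancestor of $v$.

\subsection{Preliminaries on sketching}

We use the usual $\ell_0$-sampler (see \cite{JST11,AGM12,KKM13}). We include a proof because we need a bound for each individual element.

\begin{lemma}\label{lem:sampler}
For every constant $c$ there is a random map $\sk$ from subsets of $[N]$ to strings of $O(\log n)$ words, given by a seed of $O(1)$ words, such that $\sk(C\triangle C')=\sk(C)\oplus\sk(C')$. For every fixed $C$, decoding $\sk(C)$ returns each $e\in C$ with probability at least $1/(8|C|)$, and returns an element outside $C$ with probability at most $n^{-c}$. It may also return nothing.
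\end{lemma}

\begin{proof}
Let $w=\lceil\log_2 2N\rceil$. The seed consists of a pairwise independent uniform hash function $h:[N]\to\{0,\dots,2^w-1\}$ and an independent uniform $y\in\mathbb F_q$, where $q$ is a polynomially large power of two. For $0\le j\le w$, let $C_j=\{e\in C:h(e)<2^j\}$ and store the pair $(\bigoplus_{e\in C_j}e,\ \sum_{e\in C_j}y^e)$. The decoder looks for a pair of the form $(a,y^a)$ with $a\in[N]$ and returns $a$.

If pair $j$ has this form but $C_j\ne\{a\}$, then $y$ is a root of a nonzero polynomial of degree at most $N$ determined by $h$. For large $q$, this happens for some $j$ with probability at most $(w+1)N/q\le\min\{n^{-c},1/(16N)\}$. Otherwise, since the $C_j$ are nested, the decoder returns $e$ whenever some $C_j$ equals $\{e\}$. For $C\neq\emptyset$, choose $j$ with $\mu=|C|2^{j-w}\in(1/4,1/2]$. By pairwise independence, $\Pr[C_j=\{e\}]\ge\mu(1-\mu)/|C|\ge 3/(16|C|)$. Subtracting $1/(16N)$ gives the claim.
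\end{proof}

Edges inside a set $S$ cancel, so
\begin{equation}\label{eq:sum}
\sk(\partial S)=\bigoplus_{v\in S}\sk(\partial v).
\end{equation}
A \emph{bank} is a list of independent samplers, together with the sketches $\sk(\partial v)$ of all vertices under each of them. All machines know the seeds. To insert or delete $e=uv$, XOR $\sk(\{e\})$ into the sketches of $u$ and $v$.

We analyze the execution in which any decoded element outside the sketched set is discarded. In it, every sampler is applied only to sets independent of its seed. By a union bound, w.h.p.\ nothing is discarded, and then this is the real execution.

\section{Spanning forests from sketches}\label{sec:static}

We state the AGM algorithm with the random mating rule of Reif \cite{Rei85}. Its input is a loopless multigraph $H$ with at most $n$ nodes, given by a bank of $t=\Theta(\log n)$ samplers.

\begin{algo}[\textsc{Contract}]
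Initially each node is a group, labeled by that node. For $j=1,\dots,t$:
\begin{enumerate}
\item Each group $S$ computes the $j$th sketch of $\partial S$ by \eqref{eq:sum}, decodes it, and tosses a fair coin.
\item \emph{Locate} the two end nodes of each decoded edge.
\item Each group with tails whose edge leads to a group with heads selects this edge, joins that group, and takes its label.
\end{enumerate}
\end{algo}

\begin{lemma}\label{lem:contract}
If $H$ is independent of the seeds, then w.h.p.\ the selected edges form a spanning forest of $H$ and the final groups are its components.
\end{lemma}

\begin{proof}
Groups merge in stars, so the selected edges always form a spanning tree of each group. Before iteration $j$ the groups are independent of the $j$th seed. Hence a group with nonempty boundary joins another with probability at least $\frac18\cdot\frac14$. Groups with empty boundary never change. The expected number of groups with nonempty boundary at the end is therefore at most $n(31/32)^t$, and Markov's inequality finishes the proof.
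\end{proof}

\begin{lemma}\label{lem:rebuild}
Given a bank of $t$ samplers for a fixed graph on $V$, w.h.p.\ one can compute a rooted spanning forest with ancestry labels using $O(\log n)$ primitives and $O(n\log^2 n)$ total memory.
\end{lemma}

\begin{proof}
Run \textsc{Contract}, with each vertex storing the label of its group. An iteration consists of one XOR by label and constantly many lookups. Root each tree at its label and apply Fact~\ref{fact:tv}.
\end{proof}

\section{Maintaining connectivity under batch updates}\label{sec:batch}

Let $k=O(s/\log^3 n)$ and $T=\lceil\log_2 n\rceil$.

\paragraph{Data structures.}
We keep two independent banks $A$ and $B$ for the current graph. Bank $A$ has $t$ samplers, and the size of $B$ is chosen below. Each vertex also stores the number of the last batch that \emph{touched} it, that is, updated an edge at it. One broadcast of the batch suffices to update all of this.

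\paragraph{Rebuilding.}
After each batch $\tau$ divisible by $T$, copy bank $A$ and start the computation of Lemma~\ref{lem:rebuild} on the copy. Perform $O(1)$ of its primitives per batch, so that it ends within $T$ batches. Keep only the most recently completed forest, which initially is the edgeless forest of $G_0$. At every batch $i$ we then have a rooted spanning forest $F$ of some $G_\tau$ with $0\le i-\tau\le 2T$.

\begin{algo}[\textsc{Repair}, run after batch $i$]\
\begin{enumerate}
\item Let $X$ consist of the vertices touched after batch $\tau$ and the roots of their trees in $F$. Broadcast $X$ with its ancestry labels.
\item Let $F^-$ be $F$ without the parent edges of the vertices in $X$, and call its trees \emph{pieces}. Each vertex $v$ computes the root $\pi(v)$ of its piece. This is its lowest ancestor in $X$, or its root in $F$ if it has no such ancestor.
\item Let $H$ be the multigraph whose nodes are the pieces rooted in $X$ and whose edges are the edges of $G_i$ between different such pieces. Using bank $B$, find a spanning forest $F_H$ of $H$, and label each component by the root of one of its pieces.
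\item Output $F^-\cup F_H$. A vertex $v$ gets the label of its piece in $H$ if $\pi(v)\in X$, and the label $\pi(v)$ otherwise.
\end{enumerate}
\end{algo}

\begin{lemma}\label{lem:repair}
The multigraph $H$ has $O(s/\log^2 n)$ nodes and is independent of the seeds of $B$. Apart from Step 3, a batch costs $O(1)$ primitives. If $F$ and Step 3 are correct, then so is the output.
\end{lemma}

\begin{proof}
At most $4Tk$ vertices were touched after batch $\tau$, so $|X|\le 8Tk=O(s/\log^2 n)$. Thus $X$ can be broadcast, and Step 2 is then local. The multigraph $H$ is determined by $F$ and the update sequence, and $F$ is computed without using $B$.

An edge of $F$ that was deleted after batch $\tau$ has both ends in $X$, and it is the parent edge of one of them. Hence $F^-\subseteq G_i$. A piece whose root is not in $X$ is a whole tree of $F$ with no touched vertex. It spans a component of $G_\tau$, and so still spans a component of $G_i$. All edges of $G_i$ between different pieces therefore belong to $H$. It follows that $F^-\cup F_H$ is a spanning forest of $G_i$ and that the labels are correct.
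\end{proof}

It remains to implement Step 3.

\subsection{Reconnecting the pieces with adaptive reads}

The following is the precise form of Theorem~\ref{thm:adaptive}.

\begin{theorem}
On an adaptive MPC with local memory $O(n^\phi)$, the components and a spanning forest can be maintained w.h.p.\ in $O(1/\phi)$ rounds per batch of $O(n^\phi/\log^3 n)$ updates. The total memory is $O(n\log^2 n)$ words, that is, $O(n\log^3 n)$ bits.
\end{theorem}

\begin{proof}
Give $B$ exactly $t$ samplers, so that each bank takes $O(\log^2 n)$ words per vertex. XOR the sketches of $B$ over each piece rooted in $X$. By \eqref{eq:sum} the result is a bank for $H$. It has $O(|X|\log^2 n)=O(s)$ words, so one machine can gather it and run \textsc{Contract}. The machine locates a decoded edge $uv$ by reading $\pi(u)$ and $\pi(v)$. This takes $O(|X|t)=O(s)$ adaptive reads in all, and hence one round. Correctness follows from Lemmas~\ref{lem:contract}, \ref{lem:rebuild}, and~\ref{lem:repair} and a union bound over the batches.
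\end{proof}

\subsection{Reconnecting the pieces on a plain MPC}

Now every dependent set of lookups costs a primitive, so we decode many edges per node before locating any of them.

\begin{lemma}\label{lem:fast}
Let $d\ge2$, and let $H$ be a fixed loopless multigraph with at most $n$ nodes and with $m$ edges. Decode $\sk(\partial x)$ for every node $x$ under each of $L=\Theta(d\log n)$ independent samplers. Then w.h.p.\ at most $m/d$ edges of $H$ join different components of the graph of decoded edges.
\end{lemma}

\begin{proof}
Reveal the samplers one at a time, and call the components formed by the edges decoded so far \emph{clusters}. Initially all nodes are \emph{active}. An edge is \emph{open} if it joins active nodes in different clusters. At the start and after each sampler, apply the following rule as long as possible: if an active node $x$ has at most $\deg(x)/(2d)$ open edges, charge these edges to $x$ and deactivate $x$. At most $\sum_x\deg(x)/(2d)=m/d$ edges are ever charged.

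Let $Y$ be the number of clusters containing an active node. Each of them has a node $x$ with more than $\deg(x)/(2d)$ open edges. By Lemma~\ref{lem:sampler}, the next sampler returns one of these edges with probability at least $1/(16d)$. If $g$ clusters obtain an open edge, then $Y$ drops by at least $g/2$. So each sampler multiplies $\E[Y]$ by at most $1-1/(32d)$, and after $L$ samplers w.h.p.\ no node is active.

In that case, an edge that still joins different clusters was open when the first of its ends was deactivated. Hence it was charged.
\end{proof}

Theorem~\ref{thm:plain} follows from the next result with $d=n^{\min\{\varepsilon,\phi/2\}}$ and with $d=\log n$.

\begin{theorem}
Let $2\le d\le n^{\phi/2}$. On an MPC with local memory $O(n^\phi)$ and total memory $O(nd\log^3 n)$, the components and a spanning forest can be maintained w.h.p.\ in $O(\phi^{-1}\log_d n)$ rounds per batch of $O(n^\phi/\log^3 n)$ updates.
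\end{theorem}

\begin{proof}
Let $R=\lceil2\log_d n\rceil$, and give $B$ exactly $R$ blocks of $L$ samplers. This takes $O(d\log^3 n)=O(s)$ words per vertex. Step 3 runs in $R$ stages, each of which contracts $H$ further. Every vertex in a node of $H$ stores the name of that node, which is one of its vertices. A stage works as follows.
\begin{enumerate}
\item[(a)] XOR the sketches of the next block over each node and decode them. Remove duplicates, and look up the end nodes of all decoded edges at once.
\item[(b)] Rename each decoded edge $uv$ with end nodes $x,x'$ as $(u,v,x,x')$, viewed as an element of $[N]$. Using $t$ fresh samplers, build a bank for the multigraph $H'$ of renamed edges, and gather it on one machine.
\item[(c)] Run \textsc{Contract} on $H'$ there. No lookups are needed, since each name contains its end nodes. Add the selected edges to $F_H$, contract them in $H$, and broadcast the new node names.
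\end{enumerate}
A stage uses $O(1)$ primitives. The bank in (b) has $O(|X|\log^2 n)=O(s)$ words. It is built from at most $|X|L$ edges, using $O(|X|L\log^2 n)=O(sL)$ total memory.

At the start of a stage, $H$ is independent of the block about to be used. By Lemmas~\ref{lem:contract} and~\ref{lem:fast}, w.h.p.\ the stage divides the number of edges between different nodes by at least $d$. This number starts below $n^2\le d^R$, so it ends at zero, and $F_H$ is a spanning forest of the original $H$. Lemmas~\ref{lem:rebuild} and~\ref{lem:repair} and a union bound over the batches complete the proof.
\end{proof}

\section{The cost of locating endpoints}\label{sec:barrier}

In a \emph{linear sketch of size $b$}, the seed assigns to each ordered pair of vertices an element $a_{uv}=-a_{vu}$ of an abelian group of order at most $2^b$. The sketch of $S\subseteq V$ is the sum of $a_{uv}$ over the edges $uv$ with $u\in S$ and $v\notin S$. This covers our banks. It also covers the sketches of \cite{CMM24}, since bounded integer counters can be taken modulo a large number.

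In this section the forest is maintained as in \cite{CMM24}, so an inserted edge enters it exactly when it joins two components. The \emph{pieces} are the trees into which the last batch cuts this forest. In the next theorem, the case $r=0$ is the situation of the machine in \cite[Section 6.3]{CMM24}.

\begin{theorem}\label{thm:lower}
Fix an integer $r\ge0$, a constant $\gamma<1$, and a linear sketch of size $2\le b\le n^{o(1)}$. For large $n$ there is a random update sequence, ending with a fixed batch of $b^{O(1)}$ deletions, with the following property. Suppose that a machine is given the seed and the sketches of all pieces, and that in each of $r$ rounds it may ask for the pieces containing $n^\gamma$ vertices of its choice. Then it correctly decides whether two designated pieces are connected with probability less than $2/3$.
\end{theorem}

\begin{proof}
Fix the seed and the machine's coins, and let $\eta=1/(10(r+1))$. We arrange the pieces in layers, so that the edges of each layer hide all higher layers until they have been located.

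\paragraph{The pieces.}
There is a \emph{sink} piece, which belongs to no layer. Layer $r+1$ consists of the designated pieces $P_0$ and $P_1$, and $P_1$ is a \emph{child} of $P_0$. For $j=r,\dots,0$ in turn, let $Q_j$ be the number of pieces above layer $j$. Give each of these pieces $\Delta_j=\lceil 8bQ_j^2/\eta^2\rceil$ new children, which together form layer $j$. The total number of pieces is $Q=b^{O(1)}=n^{o(1)}$.

Each piece has a fixed \emph{hub} among the $Q$ lowest-numbered vertices, which serves as its identifier. Among the other vertices fix $\lfloor n/3\rfloor$ disjoint ordered pairs. Every piece $C$ other than $P_0$ and the sink draws a pair $e_C=(u,v)$ uniformly without replacement, and an independent fair bit $z_C$. Put $u$ in $C$. Put $v$ in the parent of $C$ if $z_C=1$, and in the sink otherwise. All remaining vertices go to default pieces fixed in advance.

\paragraph{The updates.}
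First insert the spanning tree that joins each non-hub vertex to its hub and the sink's hub to all other hubs. Then insert the edges $e_C$. Finally, delete all edges between hubs in one batch. Afterwards the edges $e_C$ form two trees on the pieces, rooted at $P_0$ and at the sink. So $P_1$ is connected to $P_0$ if and only if $z_{P_1}=1$. Write $a_C=a_{vu}$ for $e_C=(u,v)$, and let $a_{P_0}=0$. The sketch of a piece $P$ other than the sink is
\begin{equation}\label{eq:piece}
-a_P+\sum_{C\text{ child of }P}z_Ca_C .
\end{equation}
The sketches of all pieces sum to zero, so the sink's sketch can be ignored.

\paragraph{One layer hides one edge.}
Fix $j\le r$ and pieces $P$ and $C\ne P_0$ above layer $j$, possibly equal. Let $\Sigma_P$ be the part of the sum in \eqref{eq:piece} that comes from layer $j$. Given all the pairs, let $\delta$ be the total variation distance between $\Sigma_P$ and $\Sigma_P+a_C$. We claim that
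\begin{equation}\label{eq:shift}
\E[\delta]\le\sqrt{2b/\Delta_j}.
\end{equation}
Given the pairs, $\Sigma_P+z_Ca_C$ is a function of $\Delta_j+1$ independent bits and has entropy at most $b$. Its mutual informations with the individual bits therefore sum to at most $b$. The $\Delta_j+1$ pairs involved are exchangeable, so its expected mutual information with $z_C$ is at most $b/\Delta_j$. By Pinsker's inequality this information is at least $\delta^2/2$. Jensen's inequality now gives \eqref{eq:shift}.

\paragraph{One layer hides all higher layers.}
Let $W_j$ consist of the pairs of layers $\le j$, the bits of layers $<j$, and all sketches \eqref{eq:piece}. Define $W'_j$ in the same way, but omit from \eqref{eq:piece} all terms belonging to edges above layer $j$. Let $U_j$ consist of the pairs and bits above layer $j$.

Condition on all pairs and on all bits outside layer $j$. The sketches in layers $\le j$ are then fixed and agree in $W_j$ and $W'_j$. The other sketches are shifts of the independent variables $\Sigma_P$. In total at most $2Q_j$ terms are omitted, and each shifts one $\Sigma_P$ by $0$ or $\pm a_C$. By the triangle inequality and \eqref{eq:shift},
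\begin{equation}\label{eq:hide}
d_{\mathrm{TV}}\bigl((W_j,U_j),(W'_j,U_j)\bigr)\le 2Q_j\sqrt{2b/\Delta_j}\le\eta .
\end{equation}
Given $W'_j$, each pair above layer $j$ is uniform among the pairs not drawn in layers $\le j$, and $z_{P_1}$ is a fair bit.

\paragraph{The lookups.}
Consider a simulated run in which round $j+1$ is answered as if only the pairs of layers $\le j$ had been drawn, with all other non-hub vertices in their default pieces. After $j$ rounds of this run, the state of the machine is a function of $W_j$. By \eqref{eq:hide}, round $j+1$ asks for an endpoint of an edge above layer $j$ with probability at most
\[
\eta+\frac{n^\gamma Q}{\lfloor n/3\rfloor-Q}=\eta+o(1).
\]
If this happens in no round, the simulated run equals the real one. The simulated answer is a function of $W_r$, so by \eqref{eq:hide} it equals $z_{P_1}$ with probability at most $1/2+\eta$. The real answer is thus correct with probability at most $1/2+(r+1)\eta+o(1)<2/3$.
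\end{proof}

\section{Conclusion}

Background rebuilding and one repair procedure replace all the dynamic Euler tour operations of \cite{CMM24}. One side effect is that our output forest may change in many edges when a rebuild finishes, which Statement ($\star$) permits.

The main open question is ($\star$) itself: can a plain MPC achieve constantly many rounds and $\tO(n)$ total memory simultaneously? By Theorem~\ref{thm:lower}, it is not enough to gather linear sketches of the pieces, as in \cite{CMM24}, and look up $n^{1-\Omega(1)}$ vertices per round.

\end{document}
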